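\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{Id}}
\def\one{\mathbf{1}}
\def\uX{\underline{X}}
\def\dn{\downarrow}
\def\up{\uparrow}

\begin{document}
\title{First passage times determine Markov processes on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

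\begin{abstract}
How much of a Markov process on the real line can be recovered from the times at which it first passes below and above given levels? We prove that all of it can. A Hunt process, with arbitrary jumps and no further regularity, is determined by the Laplace transforms of these times at a single positive argument. Equivalently, it is determined by the separate laws of its minimum and of its maximum up to an independent exponential time, taken from every starting point. If the mean passage times are finite and there is at most one invariant distribution, then the means already suffice. One direction of passage is not enough in general. We show, however, that a process whose downward passage laws are non-trivial and translation invariant must be a L\'evy process, whatever the signs of its jumps. The key to the general results is that the times of passage determine the overshoots.
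\end{abstract}

\maketitle

\section{Introduction}
A first passage time is often the only feature of a random evolution that can be observed. A neuron is seen to fire, a firm to default, a component to fail, while the quantity that crossed the threshold stays hidden. Most of first passage theory leads from the dynamics to the laws of these times. This paper goes the other way.

Vidmar \cite{vidmar} asked whether a Markov process on the line is determined by the laws of its first passage times downwards. He proved that it is for L\'evy, self-similar and branching processes without negative jumps, using the explicit formulas available for each class. For a general process with jumps of both signs there are no such formulas. There is also a more basic difficulty: the process overshoots the level, and the time of passage appears to say nothing about where it lands.

We shall see that the overshoots are in fact encoded in the times. As a result, once passage upwards is recorded along with passage downwards, \emph{every} process is determined, and by a very small part of the laws in question.

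\subsection{Setting}\label{sub:setting}
Let $I$ be a Borel subset of $[-\infty,\infty]$ with at least two points. The elements of the open interval $\Lambda:=(\inf I,\sup I)$ are called \emph{levels}; they need not lie in $I$. By a \emph{process on $I$} we mean a Hunt process $X=(X_t)_{t\in[0,\infty)}$ under probabilities $(\PP_x)_{x\in I}$. That is, the paths are c\`adl\`ag in $I$, and $X$ is normal, strong Markov and quasi left-continuous on $[0,\infty)$ in a right-continuous, completed filtration. The maps $x\mapsto\PP_x(X_t\in A)$ are universally measurable. We assume no Feller property, reference measure, duality or semimartingale property.

Killing and explosion are covered by counting the cemetery as an absorbing state. In particular the processes of \cite[Subsection~1.1]{vidmar}, whose cemetery is $\infty$, are processes in our sense once $\infty$ is added to their state space. Their lifetime then counts as a passage upwards.

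The first passage times are
$$T_a^-:=\inf\{t\ge0:X_t\le a\},\qquad T_a^+:=\inf\{t\ge 0:X_t\ge a\}.$$
For a fixed $q\in[0,\infty)$, which we suppress in the notation, put
$$m_a^\pm(x):=\PP_x\Big[\int_0^{T_a^\pm}e^{-qt}\,\dd t\Big],\qquad H_a^\pm f(x):=\PP_x\big[e^{-qT_a^\pm}f(X_{T_a^\pm});T_a^\pm<\infty\big].$$
For $q>0$, knowing $m_a^\pm(x)$ is the same as knowing $\PP_x[e^{-qT_a^\pm}]$. For $q=0$ it is the mean passage time. In both cases
\begin{equation}\label{eq:mass}
H_a^\pm1=1-qm_a^\pm\quad\text{wherever $m_a^\pm$ is finite.}
\end{equation}

\subsection{First observations, earlier work and aims}
Let $\uX$ and $\overline X$ be the running infimum and supremum of $X$, and let $e_q$ be an independent exponential time of rate $q>0$. Then
$$\PP_x[e^{-qT_a^-}]=\PP_x(\uX_{e_q}\le a),\qquad \PP_x[e^{-qT_a^+}]=\PP_x(\overline X_{e_q}\ge a).$$
So the functions $m_a^\pm$ carry the two marginal laws of $(\uX_{e_q},\overline X_{e_q})$. For a chain on $n$ states these amount to $n(n-1)$ numbers, exactly as many as there are jump rates. Our main aim is to prove that these data always determine $X$.

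Within two classes this is classical. For a L\'evy process it follows from the Wiener--Hopf factorization \cite[Section~45]{sato}, which expresses the law of $X_{e_q}$ as a convolution of the two marginals. For a regular diffusion the passage transforms give the two monotone eigenfunctions of the generator, and hence its scale and speed \cite{ito-mckean}. Neither argument survives outside its class.

The general uniqueness theorems start from richer data. Blumenthal, Getoor and McKean \cite{bgm} showed that the hitting \emph{distributions} of all compact sets determine a process up to a time change. For transient processes Glover \cite{glover} reduced this to the hitting \emph{probabilities} of all compact sets; see also \cite{fitzsimmons}. Dynkin's characteristic operator \cite{dynkin} and Arbib's characterization of diffusions \cite{arbib} use the exit positions from small sets together with the mean exit times. Here only half-lines are used, and no position is observed. Even the exit time from a bounded interval is not among the data, since it involves the \emph{joint} law of the infimum and the supremum.

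Our second aim concerns passage in one direction. Kwa\'snicki \cite{kwasnicki}, settling conjectures from \cite{vigon,chaumont-doney}, proved that a L\'evy process which is not a subordinator is determined \emph{among L\'evy processes} by the laws of its running infimum. In \cite[Theorem~4.1]{vidmar} the competitor may be any Markov process, but the L\'evy process has no negative jumps. We remove both restrictions at once.

\subsection{Layout and main results}
Section~\ref{sec:position} shows that the functions $m_a^-$ determine the kernels $H_a^-$ (Theorem~\ref{thm:position}). The proof is an inversion formula for the occupation kernel of the running infimum.

Section~\ref{sec:both} contains the main results. Any process is determined by its passage transforms in both directions at one $q>0$ (Theorem~\ref{thm:main}). A process with finite mean passage times and at most one invariant distribution is determined by those means (Theorem~\ref{thm:means}). Examples show that neither the second direction nor the condition on invariant distributions can be dropped.

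Section~\ref{sec:one} characterizes L\'evy processes by their passage downwards alone (Theorem~\ref{thm:levy}), and ends with an open problem.

\subsection{Conventions}
We write $\PP_x[W;A]$ for the expectation of $W\one_A$, and $\mu(f)$ for $\int f\,\dd\mu$. Measurable means universally measurable, and $\|\cdot\|$ is the supremum norm or the total variation norm. An expression $e^{-qS}f(X_S)$ is $0$ on $\{S=\infty\}$. Objects belonging to a second process $\tilde X$ carry a tilde. Two processes have the same law if they do so from every starting point. In the proofs of Sections~\ref{sec:position} and~\ref{sec:both} we take $I\subset[0,1]$, which an increasing homeomorphism achieves.

\section{The times of first passage determine the positions}\label{sec:position}
In this section $q\in[0,\infty)$ is fixed and $m_a^-$ is finite on $I$ for every $a\in\Lambda$. This is automatic for $q>0$.

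\begin{theorem}\label{thm:position}
\leavevmode
\begin{enumerate}[(i)]
\item\label{pos:i} If $\mu$ and $\nu$ are finite measures on $I$ of equal mass and $\mu(m_a^-)=\nu(m_a^-)<\infty$ for all $a\in\Lambda$, then $\mu=\nu$.
\item\label{pos:ii} If $\tilde X$ is a process on $I$ with $\tilde m_a^-=m_a^-$ for all $a\in\Lambda$, then $\tilde H_a^-=H_a^-$ for all $a\in\Lambda$.
\end{enumerate}
The same holds for passage upwards.
\end{theorem}

By \ref{pos:i}, the law of $\uX_{e_q}$ determines the initial distribution. By \ref{pos:ii}, applied to every $q>0$, the laws of the times $T_a^-$ determine the joint laws of the pairs $(T_a^-,X_{T_a^-})$.

\subsection{The running infimum}
The process $\uX$ is c\`adl\`ag in $I$. It is not Markov, but $X$ renews it whenever it enters a closed set.

\begin{lemma}\label{lem:record}
For a closed set $K$, the time $\rho_K:=\inf\{t\ge0:\uX_t\in K\}$ is a stopping time, and $X_{\rho_K}=\uX_{\rho_K}\in K$ a.s.\ on $\{\rho_K<\infty\}$.
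\end{lemma}
\begin{proof}
The stopping times $\rho_n:=\inf\{t:\operatorname{dist}(\uX_t,K)<1/n\}$ increase to some $\rho\le\rho_K$. We work on $\{\rho<\infty\}$, where $\operatorname{dist}(\uX_{\rho_n},K)\le1/n$.

Suppose that $\rho_n=\rho$ for all large $n$. Then $\uX_\rho\in K$. Either $\rho=0$, or $\uX_{\rho-}\notin K$ and $\uX$ jumps at $\rho$. In both cases $X_\rho=\uX_\rho$.

Suppose that $\rho_n<\rho$ for all $n$. By quasi left-continuity $X_\rho=X_{\rho-}$ a.s., so $\uX_\rho=\lim_n\uX_{\rho_n}\in K$. For $t<\rho$ we have $\uX_t\notin K$, hence $\uX_t>\uX_\rho$, hence $\uX_\rho=\inf_{(t,\rho]}X$. Letting $t\up\rho$ gives $\uX_\rho=X_\rho$.

Thus $\rho_K=\rho$ a.s., and the lemma follows.
\end{proof}

Taking $K=(-\infty,a]$ shows that $\rho_K=T_a^-$ a.s. Therefore the kernel
$$Lg(x):=\PP_x\Big[\int_0^\infty e^{-qt}g(\uX_t)\,\dd t\Big]$$
is read off from the passage data:
\begin{equation}\label{eq:L}
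L\big(x,(a,\infty)\big)=m_a^-(x).
\end{equation}
After time $\rho_K$ the running infimum of $X$ is that of $X_{\rho_K+\cdot}$, by the lemma. So the strong Markov property gives, whenever $L|g|(x)<\infty$,
\begin{equation}\label{eq:dynkin}
Lg(x)=\PP_x\Big[\int_0^{\rho_K}e^{-qt}g(\uX_t)\,\dd t+e^{-q\rho_K}Lg(X_{\rho_K})\Big].
\end{equation}

\subsection{An inversion formula}
Fix $c\in\Lambda$. Put $B_n:=\{y\in I:y>c,\ m_c^-(y)\le n\}$ and
$$k:=\sum_{n\ge1}\frac{\one_{B_n}}{n2^n},\qquad Vg:=L(kg).$$
Then $k>0$ on $I\cap(c,\infty)$ and $k=0$ elsewhere. For compact $K\subset B_n$ we have $L\one_K\le m_c^-\le n$ on $K$, and so $L\one_K\le n$ everywhere by \eqref{eq:dynkin}. By inner regularity $L\one_{B_n}\le n$. Hence $V$ is an operator of norm at most $1$ on the bounded measurable functions on $I$. It depends only on the functions $m_a^-$.

\begin{proposition}\label{prop:inversion}
For every $p\ge0$ the operator $\Id+pV$ is invertible and $\|pV(\Id+pV)^{-1}\|\le1$. If $f$ is bounded and continuous on $I$, then pointwise
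$$\lim_{p\to\infty}pV(\Id+pV)^{-1}f=f\one_{(c,\infty)}.$$
\end{proposition}

The first assertion is proved as in Hunt's construction of a resolvent from a kernel satisfying the complete maximum principle \cite[Chapter~X]{meyer}. The second comes from a penalized form of that principle, inequality \eqref{eq:penalty} below.

\begin{proof}
Let $g$ be bounded and measurable, and put $F:=pVg$ and $f:=g+F$. Write $A_t:=\int_0^te^{-qs}k(\uX_s)\,\dd s$. We claim that for $x\in I$ and $\epsilon\ge0$,
\begin{equation}\label{eq:penalty}
F(x)\le\epsilon+\sup_\rho\PP_x\big[e^{-q\rho}f(X_\rho)-p\epsilon A_\rho\big],
\end{equation}
the supremum being over stopping times.

Let $K$ be a compact subset of $B:=\{g>-\epsilon\}$. On $K$ we have $F=f-g<f+\epsilon$. Off $K$ we have $g\le-\epsilon+(\epsilon+\|g\|)\one_{B\setminus K}$. Insert both bounds in \eqref{eq:dynkin}, applied to $pkg$, and use $X_{\rho_K}\in K$:
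$$F(x)\le\epsilon+\PP_x\big[e^{-q\rho_K}f(X_{\rho_K})-p\epsilon A_{\rho_K}\big]+p(\epsilon+\|g\|)V\one_{B\setminus K}(x).$$
The measure $V(x,\cdot)$ is finite, so the last term can be made arbitrarily small by the choice of $K$. This proves \eqref{eq:penalty}.

With $\epsilon=0$, applied to $g$ and to $-g$, we obtain $\|F\|\le\|f\|$ and so $\|g\|\le2\|f\|$. Thus whenever $\Id+pV$ is invertible, its inverse has norm at most $2$, and then $\Id+p'V$ is invertible for $|p'-p|<1/2$. Starting from $p=0$ we reach every $p\ge0$. This gives the first assertion.

Now fix a bounded continuous $f$ and let $F_p:=pV(\Id+pV)^{-1}f$. If $x\le c$, then $V(x,\cdot)=0$ and $F_p(x)=0$. Let $x>c$ and $\epsilon>0$. By \eqref{eq:penalty},
$$F_p(x)\le\epsilon+\PP_x[M_p],\qquad M_p:=\sup_{t\in[0,\infty]}\big(e^{-qt}f(X_t)-p\epsilon A_t\big).$$
Under $\PP_x$ the infimum stays above $c$ for a while, so $A_\eta>0$ for every $\eta>0$. Moreover
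$$f(x)\le M_p\le\max\Big(\sup_{t\le\eta}e^{-qt}f(X_t),\ \|f\|-p\epsilon A_\eta\Big).$$
By right-continuity at time $0$, $M_p\to f(x)$ boundedly as $p\to\infty$. Hence $\limsup_pF_p(x)\le f(x)$. Replacing $f$ by $-f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:position}]
\ref{pos:i} Fix $c\in\Lambda$. By \eqref{eq:L} the measures $\mu L$ and $\nu L$ are finite and equal on $(c,\infty)$, so $\mu V=\nu V$. By Proposition~\ref{prop:inversion} and bounded convergence, $\mu(f\one_{(c,\infty)})=\nu(f\one_{(c,\infty)})$ for all bounded continuous $f$. Letting $c\dn\inf I$ we find that $\mu=\nu$ off the point $\inf I$. As the masses agree, $\mu=\nu$.

\ref{pos:ii} Fix $x\in I$ and $a\in\Lambda$. For $c\in\Lambda$,
$$H_a^-m_c^-(x)=\begin{cases}m_c^-(x)-m_a^-(x),&c\le a,\\0,&c>a.\end{cases}$$
The first line is the strong Markov property, and the second holds because $X_{T_a^-}\le a$. The same is true of $\tilde H_a^-m_c^-(x)$. By \eqref{eq:mass}, the measures $H_a^-(x,\cdot)$ and $\tilde H_a^-(x,\cdot)$ have equal mass. Now apply \ref{pos:i}.

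For passage upwards, reflect the state space.
\end{proof}

\section{Characterization by passage in both directions}\label{sec:both}

\subsection{Statements and examples}
\begin{theorem}\label{thm:main}
Let $X$ and $\tilde X$ be processes on $I$. Suppose that for one $q\in(0,\infty)$,
$$\PP_x[e^{-qT_a^-}]=\tilde\PP_x[e^{-q\tilde T_a^-}]\quad\text{and}\quad\PP_x[e^{-qT_a^+}]=\tilde\PP_x[e^{-q\tilde T_a^+}]\quad\text{for all }x\in I,\ a\in\Lambda.$$
Then $X$ and $\tilde X$ have the same law.
\end{theorem}

In particular the laws of $\uX_{e_q}$ and of $\overline X_{e_q}$, taken from all starting points, determine the law of $X_{e_q}$. This consequence of the Wiener--Hopf factorization therefore holds for all Markov processes on the line. There is also a version at $q=0$.

\begin{theorem}\label{thm:means}
Let $X$ and $\tilde X$ be processes on $I$, and let $X$ have at most one invariant probability measure. Suppose that
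$$\PP_x[T_a^-]=\tilde\PP_x[\tilde T_a^-]<\infty\quad\text{and}\quad\PP_x[T_a^+]=\tilde\PP_x[\tilde T_a^+]<\infty\quad\text{for all }x\in I,\ a\in\Lambda.$$
Then $X$ and $\tilde X$ have the same law.
\end{theorem}

This may be compared with the fact that a finite ergodic chain is determined by the mean hitting times of its points \cite[Section~4.4]{kemeny-snell}. A general process need not hit points at all.

Theorem~\ref{thm:main} turns every symmetry of the passage transforms into a symmetry of the process.

\begin{corollary}\label{cor:symmetry}
Let $\varphi$ be an increasing homeomorphism of $[-\infty,\infty]$ with $\varphi(I)=I$, and let $r>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item For all $x\in I$, the law of $(\varphi(X_{rt}))_{t\ge0}$ under $\PP_x$ is that of $X$ under $\PP_{\varphi(x)}$.
\item For all $x\in I$, $a\in\Lambda$ and both signs, $\PP_{\varphi(x)}[\exp(-T_{\varphi(a)}^\pm)]=\PP_x[\exp(-T_a^\pm/r)]$.
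\end{enumerate}
\end{corollary}
\begin{proof}
The process $\varphi(X_{r\cdot})$ passes the level $\varphi(a)$ at time $T_a^\pm/r$. Compare it with $X$ by Theorem~\ref{thm:main}, with $q=1$.
\end{proof}

Translations and dilations thus give characterizations of L\'evy and of self-similar processes, with jumps of both signs and without any formula for the transforms.

Two elementary examples show the role of the hypotheses. The first explains why both directions appear, and why \cite[Question~4.10]{vidmar} has to be modified for processes that may jump downwards.

\begin{example}\label{ex:one-direction}
Let $I=(0,\infty)$ and $v\in\{0,1\}$. Take a Poisson point process of unit intensity on $(0,\infty)^2$. Let $X$ increase at speed $v$, except that $X_t=X_{t-}\wedge y$ at each point $(t,y)$. Under $\PP_x$ with $x>a$, $T_a^-$ is the time of the first point with $y\le a$. It is exponential of rate $a$, whatever $v$ is. For $v=0$ the process is self-similar: $(rX_{rt})_{t\ge0}$ under $\PP_x$ has the law of $X$ under $\PP_{rx}$. For $v=1$ it is not. So the full downward passage laws determine neither the process nor its self-similarity.
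\end{example}

\begin{example}\label{ex:reducible}
The condition on invariant measures is needed in Theorem~\ref{thm:means}. Let $I=\mathbb Z\cup\{1/2\}$, and let $Y$ be an irreducible, positive recurrent nearest-neighbour chain on $\mathbb Z$. Both $X$ and $\tilde X$ move as $2Y$ on the even integers and as $2Y-1$ on the odd ones. Both leave $1/2$ at unit rate. The process $X$ jumps from there to a uniform point of $\{-1,2\}$, and $\tilde X$ to a uniform point of $\{0,1\}$.

Take $q=0$. For $a<1/2$, both $m_a^-(2)-m_a^-(0)$ and $m_a^-(1)-m_a^-(-1)$ equal the mean time $Y$ takes from $1$ to $0$. For $a>1/2$, both $m_a^+(0)-m_a^+(2)$ and $m_a^+(-1)-m_a^+(1)$ equal the mean time it takes from $0$ to $1$. Hence $X$ and $\tilde X$ have the same finite mean passage times.
\end{example}

\subsection{Exit from an interval}
We prove the two theorems together, taking $q=0$ for Theorem~\ref{thm:means}. In both cases $m_a^\pm=\tilde m_a^\pm<\infty$. Theorem~\ref{thm:position} then gives $H_a^\pm=\tilde H_a^\pm$ for all $a\in\Lambda$.

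\begin{lemma}\label{lem:exit}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:means}. Let $a<b$ be levels, let $x\in I$, and put $\tau:=T_a^-\wedge T_b^+$. Then
$$\mu(\dd y):=\PP_x[e^{-q\tau};\tau<\infty,X_\tau\in\dd y]\quad\text{and}\quad w:=\PP_x\Big[\int_0^\tau e^{-qt}\,\dd t\Big]$$
are the same for $X$ and $\tilde X$.
\end{lemma}

The linear system \eqref{eq:system} below is the one used for L\'evy processes by Rogozin \cite{rogozin} and by Kadankov and Kadankova \cite{kadankov}. For $q>0$ it is solved by a contraction. For $q=0$ it is singular, and the means have to supply the missing equation.

\begin{proof}
The strong Markov property at $\tau$ gives
\begin{equation}\label{eq:system}
H_a^-(x,\cdot)=\mu H_a^-,\qquad H_b^+(x,\cdot)=\mu H_b^+,
\end{equation}
as well as $m_a^-(x)=w+\mu(m_a^-)$ and $m_b^+(x)=w+\mu(m_b^+)$. The same equations hold for $\tilde\mu$ and $\tilde w$. Write $\mu-\tilde\mu=\sigma_\dn+\sigma_\up$, with $\sigma_\dn$ carried by $(-\infty,a]$ and $\sigma_\up$ by $[b,\infty)$. Subtracting, we get
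\begin{gather}
\sigma_\dn=-\sigma_\up H_a^-,\qquad\sigma_\up=-\sigma_\dn H_b^+,\label{eq:sigma}\\
\tilde w-w=\sigma_\up(m_a^-)=\sigma_\dn(m_b^+),\label{eq:w}
\end{gather}
and the integrals in \eqref{eq:w} converge absolutely. It suffices to show that $\sigma_\dn=0$. By \eqref{eq:sigma} and \eqref{eq:mass},
\begin{equation}\label{eq:contraction}
\|\sigma_\dn\|\le|\sigma_\up|(H_a^-1)\le\|\sigma_\up\|\le|\sigma_\dn|(H_b^+1)=\|\sigma_\dn\|-q\,|\sigma_\dn|(m_b^+).
\end{equation}
Since $m_b^+>0$ below $b$, this settles the case $q>0$.

Let $q=0$. Equality holds throughout \eqref{eq:contraction}, so $|\sigma_\dn|=|\sigma_\up|H_a^-$ and $|\sigma_\up|=|\sigma_\dn|H_b^+$. Thus $\sigma_\dn$ and $|\sigma_\dn|$ are invariant for the Markov kernel $\Pi:=H_b^+H_a^-$. Hence so are the positive and negative parts of $\sigma_\dn$.

Suppose that both parts are non-zero, and normalize them to probabilities $\pi_1\perp\pi_2$. Let $C_1<C_2<\cdots$ be the times at which $X$ completes its successive downcrossings from $[b,\infty)$ to $(-\infty,a]$. They are a.s.\ finite and tend to $\infty$. Under $\PP_{\pi_j}$ every $X_{C_n}$ has law $\pi_j$. Also $\PP_{\pi_j}[C_1]<\infty$, because
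$$\int\PP_y[C_1]\,|\sigma_\dn|(\dd y)=|\sigma_\dn|(m_b^+)+|\sigma_\up|(m_a^-)<\infty.$$
So we may define probabilities
$$\lambda_j(f):=\frac1{\PP_{\pi_j}[C_1]}\PP_{\pi_j}\Big[\int_0^{C_1}f(X_t)\,\dd t\Big],\qquad j=1,2.$$
They are invariant for $X$. Indeed, replacing $X_t$ by $X_{t+s}$ changes the integral by $\int_{C_1}^{C_1+s}f(X_t)\,\dd t-\int_0^sf(X_t)\,\dd t$, and this has mean zero.

Choose a Borel set $A$ with $\pi_1(A)=1$ and $\pi_2(A)=0$, and put
$$h(y):=\PP_y(X_{C_n}\in A\text{ for all large }n).$$
A time shift of the path only deletes finitely many terms from the sequence $(X_{C_n})$. Hence $\PP_{\pi_1}[h(X_t)]=1$ and $\PP_{\pi_2}[h(X_t)]=0$ for all $t$. It follows that $\lambda_1(h)=1$ and $\lambda_2(h)=0$, contrary to the uniqueness of the invariant probability.

So $\sigma_\dn$ has one sign, and by \eqref{eq:sigma} $\sigma_\up$ has the opposite one. Then \eqref{eq:w} forces $\sigma_\dn(m_b^+)=0$, that is, $\sigma_\dn=0$.
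\end{proof}

\subsection{From exits to the law}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:means}]
If $q>0$, put $c:=-\infty$ and $T_c^-:=\infty$. If $q=0$, let $c$ be any level. On $I\cap(c,\infty)$ consider the finite kernel
$$Gf(x):=\PP_x\Big[\int_0^{T_c^-}e^{-qt}f(X_t)\,\dd t\Big].$$
We first show that $G=\tilde G$.

Let $0<\epsilon<(\sup I-\inf I)/2$. For a starting point $x>c$ put
$$\tau:=T^-_{(x-\epsilon)\vee c}\wedge T^+_{x+\epsilon},$$
where a term is omitted if its subscript is not a level. At most one term is omitted. The quantities
$$N(x,\dd y):=\PP_x[e^{-q\tau};\tau<\infty,\ X_\tau>c,\ X_\tau\in\dd y],\qquad w(x):=\PP_x\Big[\int_0^\tau e^{-qt}\,\dd t\Big]$$
are the same for both processes. This is Lemma~\ref{lem:exit} if no term is omitted, and otherwise it follows from the equality of the $H_a^\pm$ and the $m_a^\pm$.

Iterate $\tau$ to obtain times $0=\tau_0<\tau_1<\cdots$, stopping when $T_c^-$ is reached. Every step but the last moves the process by at least $\epsilon$. As the paths are c\`adl\`ag and bounded, the intervals $[\tau_j,\tau_{j+1})$ exhaust $[0,T_c^-)$. On each of them $|X_t-X_{\tau_j}|\le\epsilon$. So for $f$ continuous on $[0,1]$,
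$$\sum_{j\ge0}N^j(wf)(x)=\PP_x\Big[\sum_jf(X_{\tau_j})\int_{\tau_j}^{\tau_{j+1}}e^{-qt}\,\dd t\Big]\longrightarrow Gf(x)\quad\text{as }\epsilon\dn0.$$
The left side is common to $X$ and $\tilde X$, so $G=\tilde G$.

Let $q>0$. Then $G$ is the $q$-resolvent of $X$. The $p$-resolvent equals $\sum_{n\ge0}(q-p)^nG^{n+1}$ for $0<p<2q$, so it too is common to both processes. By uniqueness of Laplace transforms and right-continuity, the transition functions agree. This proves Theorem~\ref{thm:main}.

Let $q=0$. For $p>0$ let $R_p$ be the resolvent of $X$ killed at $T_c^-$. Then $G=R_p+pGR_p=R_p+pR_pG$, and likewise with $\tilde R_p$. The bounded function $h:=R_p1-\tilde R_p1$ therefore satisfies $h+pGh=0$. Applying $R_p$, which is allowed since $pR_pG1\le G1<\infty$, we obtain $Gh=0$. Hence $h=0$, which says that $T_c^-$ and $\tilde T_c^-$ have the same Laplace transform at $p$. This holds for every level $c$, and by reflection also for passage upwards. Theorem~\ref{thm:main} now gives Theorem~\ref{thm:means}.
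\end{proof}

\begin{remark}
For $q>0$ every step of the recovery is explicit. Formula \eqref{eq:L} gives $V$, and Proposition~\ref{prop:inversion} gives
$$H_a^-(f\one_{(c,\infty)})=\lim_{p\to\infty}pV\big(\one_{(-\infty,a]}(\Id+pV)^{-1}f\big).$$
The system \eqref{eq:system} is solved by iteration: the part of $\mu$ on $(-\infty,a]$ is $\sum_{n\ge0}(H_a^--\Pi)\Pi^n(x,\cdot)$, with $\Pi=H_b^+H_a^-$. The resolvent is then the limit of the sums $\sum_jN^j(wf)$.
\end{remark}

\section{Characterization by passage in one direction}\label{sec:one}

\subsection{L\'evy processes}
In Subsections~4.1--4.3, $I=(-\infty,\infty]$ and $\infty$ is absorbing. It serves as the cemetery.

\begin{theorem}\label{thm:levy}
Suppose that for real $a<x$ the law of $T_a^-$ under $\PP_x$ depends only on $x-a$, and that $\PP_x(T_a^-<\infty)>0$ for some such pair. Then $X$ is a possibly killed L\'evy process, and its law is determined by these first passage laws.
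\end{theorem}

Thus any L\'evy process other than a (possibly killed) subordinator is determined among all Markov processes by its passage downwards. The case without negative jumps is \cite[Theorem~4.1 and Corollary~4.2]{vidmar}, and uniqueness within the L\'evy class is due to Kwa\'snicki \cite{kwasnicki}. By Example~\ref{ex:one-direction} there is no analogue for self-similarity, in contrast to the situation without negative jumps \cite[Theorem~4.4]{vidmar}.

The plan is to show that only one infinitesimal generator is compatible with the passage laws, and then to extract that generator from $X$ by compactness.

We assume the hypotheses of the theorem from now on. For $q>0$ let $\pi_q$ be the law of $-\uX_{e_q}$ under $\PP_0$, and put $g_q(y):=\pi_q([y,\infty))$. Then
$$\PP_x[e^{-qT_a^-}]=g_q(x-a),\qquad x\in I,\ a\in\RR.$$
Each $\pi_q$ is a probability on $[0,\infty)$ different from $\delta_0$, and $\pi_q\to\delta_0$ weakly as $q\to\infty$.

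For $f\in C^2_b(\RR)$ with limits at $\pm\infty$, the function
$$Jf(y):=\frac{1+y^2}{y^2}\Big(f(y)-f(0)-\frac{yf'(0)}{1+y^2}\Big)$$
extends continuously to $[-\infty,\infty]$, and $\|Jf\|\le C(\|f\|+\|f'\|+\|f''\|)$. A \emph{triplet} $(b,\Gamma,\kappa)$ consists of a real $b$, a finite measure $\Gamma$ on $[-\infty,\infty]$ and a number $\kappa\ge0$. With it we associate the L\'evy--Khintchine functional
$$\ell f:=bf'(0)+\Gamma(Jf).$$

\begin{definition}
A triplet is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\ell(g_q*\phi)=\kappa q\,(g_q*\phi)(0)\quad\text{for all }q>0\text{ and }\phi\in\mathcal D:=C_c^\infty((-\infty,0)).
\end{equation}
\end{definition}

\subsection{Only one generator is admissible}
\begin{proposition}\label{prop:unique}
A non-zero admissible triplet has $\Gamma(\{-\infty\})=0$ and $\kappa>0$. There is at most one admissible triplet with $\kappa=1$.
\end{proposition}

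The last claim is proved by the canonical factorization in a Hardy space. Its use for such problems is the idea of \cite{kwasnicki}. We cannot simply quote that paper, because we do not yet know that $g_q$ is the passage transform of a L\'evy process.

Write $\hat f(u):=\int e^{-\ii uy}f(y)\,\dd y$. The Fourier transforms of the functions in $L^2((-\infty,0))$ form the Hardy space $H^2$ of the upper half-plane. We use the following facts \cite[Chapter~II]{garnett}.
\begin{itemize}
\item A non-zero $F\in H^2$ is non-zero a.e.\ and is, uniquely up to constants, the product of an inner and an outer function. An inner function $\vartheta$ divides its inner factor if and only if $F\in\vartheta H^2$.
\item An outer function that is bounded on $\RR$ belongs to $H^\infty$.
\item An inner function is described by its zeros and its singular measure (including a mass at infinity), and divisibility is domination of these data. So greatest common divisors exist, an inner function coprime to two others is coprime to their product, and a finite product of pairwise coprime divisors is a divisor.
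\end{itemize}

\begin{proof}
\emph{Step 1: $\Gamma(\{-\infty\})=0$.} Take $\phi\in\mathcal D$ with $\int\phi=1$ and put $f:=g_q*\phi$. Then $f(-\infty)=1$, while $f$ and its derivatives vanish at $\infty$. As $\phi(n+\cdot)\in\mathcal D$, \eqref{eq:admissible} applies to $f(n+\cdot)$. When $n\to\infty$, the left side tends to $\Gamma(\{-\infty\})$ and the right side to $0$.

Therefore $\LL f(y):=\ell\big(f(y+\cdot)\big)$ is the generator of a L\'evy process $\xi$, sent to $\infty$ at rate $\Gamma(\{\infty\})$. Translating $\phi$ in \eqref{eq:admissible} gives
\begin{equation}\label{eq:eigen}
\LL(g_q*\phi)=\kappa q\,(g_q*\phi)\quad\text{on }[0,\infty).
\end{equation}

\emph{Step 2: $\kappa>0$.} Suppose that $\kappa=0$, so that $(b,\Gamma)\ne0$. Let $q\to\infty$ in \eqref{eq:admissible}. We get $\ell f=0$ for $f(y)=\int_y^\infty\phi$, and taking all $\phi\ge0$ in $\mathcal D$ shows that $\Gamma((-\infty,0))=0$. So $\xi$ has no negative jumps.

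Let $S$ be the first passage time of $\xi$ below $0$. From $y>0$ it is finite with probability $e^{-\theta y}$, for some $\theta\in[0,\infty]$. On $\{S=\infty\}$ the process $\xi$ is killed or tends to $\infty$, since it is not the constant process. With $f:=g_q*\phi$, \eqref{eq:eigen} makes $f(\xi_{t\wedge S})$ a bounded martingale. Hence $f(y)=f(0)e^{-\theta y}$ for $y>0$. Let $\phi$ run through an approximate identity. As $g_q$ is monotone, vanishes at $\infty$ and is not identically zero on $(0,\infty)$, we obtain
$$g_q(y)=c_qe^{-\theta y},\qquad y>0,$$
with $c_q>0$ and with $\theta\in(0,\infty)$ independent of $q$.

So for real $a<x$, the law of $T_a^-$ on $[0,\infty)$ under $\PP_x$ is $e^{-\theta(x-a)}\gamma$, for one fixed measure $\gamma$. Computing $\PP_x[e^{-qT_a^-};t<T_a^-]$ directly and by the Markov property at time $t$, we find
$$e^{-\theta(x-a)}\int_{(t,\infty)}e^{-qs}\gamma(\dd s)=e^{-qt}c_q\,e^{\theta a}\,\PP_x[e^{-\theta X_t};t<T_a^-].$$
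Thus $\PP_x[e^{-\theta X_t};t<T_a^-]$ is finite and does not depend on $a<x$. Since $T_a^-\up\infty$ as $a\dn-\infty$, it equals $\PP_x[e^{-\theta X_t}]$. Hence $\PP_x(T_a^-\le t,\ X_t<\infty)=0$ for all $t$. By right-continuity at $T_a^-$ this means $T_a^-=\infty$ a.s., contradicting $c_q>0$.

\emph{Step 3: uniqueness.} Let $\kappa=1$. Let $\psi$ be the characteristic exponent of $\xi$, so that $e^{t\psi(u)}$ is the mean of $e^{\ii u(\xi_t-\xi_0)}\one_{\{\xi_t<\infty\}}$. It is continuous, it determines $(b,\Gamma)$, and $|\psi(u)|\le C(1+u^2)$. Since $g_q*\phi'=-\pi_q*\phi$, Fourier inversion turns \eqref{eq:admissible} for $\phi'$ into
$$\int_\RR(\psi-q)\,\hat\pi_q\,\hat\phi\,\dd u=0,\qquad\phi\in\mathcal D.$$
Put $\omega(u):=(1-\ii u)^{-3}$, an outer function. The functions $\hat\phi/\omega$ are the transforms of the $(1-\partial)^3\phi$. They are dense in $H^2$, because $(1+\partial)^3v=0$ has no non-zero solution in $L^2((-\infty,0))$. The annihilator of $H^2$ in $L^2$ for the pairing $\int FG\,\dd u$ is $H^2$. Therefore
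\begin{equation}\label{eq:hardy}
A_q:=\omega(\psi-q)\hat\pi_q\in H^2\quad\text{for all }q>0.
\end{equation}

Suppose that another admissible triplet with $\kappa=1$ has exponent $\psi_1\ne\psi$, and put $\Delta:=\omega(\psi-\psi_1)$. By \eqref{eq:hardy}, $\Delta\hat\pi_q\in H^2$ for all $q$. Letting $q\to\infty$ gives $\Delta\in H^2$. Let $\Theta$ be the inner factor of $\Delta$. Each $\hat\pi_q=(\Delta\hat\pi_q)/\Delta$ is a quotient of non-zero elements of $H^2$. Cancelling common inner factors, we write
$$\hat\pi_q=\frac{B_qO_q}{\Theta_q},$$
where $B_q$ and $\Theta_q$ are coprime inner functions, $\Theta_q$ divides $\Theta$, and $O_q\in H^\infty$ is outer.

No $\Theta_q$ is constant. Otherwise $\hat\pi_q/(1-\ii u)\in H^2$. This is the transform of $y\mapsto\int_{(y,\infty)}e^{y-z}\pi_q(\dd z)$, which would then vanish a.e.\ on $(0,\infty)$, and so $\pi_q=\delta_0$.

For $q\ne r$ the functions $\Theta_q$ and $\Theta_r$ are coprime. Indeed $\omega(\psi-q)B_qO_q=\Theta_qA_q$ and likewise for $r$, whence
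$$(r-q)\,\omega\,B_qB_rO_qO_r=\Theta_qA_qB_rO_r-\Theta_rA_rB_qO_q.$$
A common inner divisor of $\Theta_q$ and $\Theta_r$ thus divides $B_qB_r$. It is coprime to both $B_q$ and $B_r$, so it is constant.

Consequently every finite product of distinct $\Theta_q$ divides $\Theta$. At a point $z$ of the upper half-plane with $\Theta(z)\ne0$ this gives
$$\sum_{q>0}\log\frac1{|\Theta_q(z)|}\le\log\frac1{|\Theta(z)|}<\infty.$$
The sum has uncountably many strictly positive terms, which is impossible.
\end{proof}

\subsection{Extracting the generator}
\begin{proof}[Proof of Theorem~\ref{thm:levy}]
For $x\in\RR$ and $\epsilon\in(0,1]$ put, under $\PP_x$,
$$\tau:=\epsilon\wedge T^-_{x-\epsilon}\wedge T^+_{x+\epsilon},\qquad D:=X_\tau-x.$$
In the manner of Dynkin's characteristic operator \cite{dynkin}, define a triplet by
$$b_{x,\epsilon}:=\PP_x\Big[\frac D{1+D^2}\Big],\qquad\Gamma_{x,\epsilon}(\dd y):=\frac{y^2}{1+y^2}\PP_x(D\in\dd y),\qquad\kappa_{x,\epsilon}:=\PP_x[\tau]>0.$$
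Let $Z_{x,\epsilon}:=|b_{x,\epsilon}|+\|\Gamma_{x,\epsilon}\|+\kappa_{x,\epsilon}$. The associated functional is $\ell_{x,\epsilon}f=\PP_x[f(D)]-f(0)$.

We have $|f(y)-f(0)|\le C|y|/\sqrt{1+y^2}$ and $\tau\le\epsilon$. So by Cauchy--Schwarz,
$$\PP_x\big[\tau|f(D)-f(0)|\big]\le C\big(\epsilon\kappa_{x,\epsilon}\|\Gamma_{x,\epsilon}\|\big)^{1/2}\le C\sqrt\epsilon\,Z_{x,\epsilon}.$$
It follows that
\begin{equation}\label{eq:step}
\PP_x[e^{-q\tau}f(D)]-f(0)=\ell_{x,\epsilon}f-q\kappa_{x,\epsilon}f(0)+O(\sqrt\epsilon\,Z_{x,\epsilon}),
\end{equation}
with a constant depending only on $q$, $\|f\|$ and $\|f'\|$.

For $s\le-\epsilon$ we have $\tau\le T^-_{x+s}$, and the strong Markov property gives $\PP_x[e^{-q\tau}g_q(D-s)]=g_q(-s)$. Thus the left side of \eqref{eq:step} vanishes for $f=g_q*\phi$ as soon as $\phi\in\mathcal D$ is supported in $(-\infty,-\epsilon]$.

Divided by $Z_{x,\epsilon}$, our triplets lie in the set $\{|b|+\|\Gamma\|+\kappa=1\}$. This set is compact for weak convergence of measures on $[-\infty,\infty]$. By \eqref{eq:step}, every limit point along sequences $\epsilon_n\to0$, $x_n\in\RR$ is admissible. By Proposition~\ref{prop:unique} there is exactly one such point, and it has $\kappa>0$. Hence there is a unique admissible triplet $(b,\Gamma,1)$, and as $\epsilon\dn0$, uniformly in $x\in\RR$,
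\begin{equation}\label{eq:limit}
b_{x,\epsilon}/\kappa_{x,\epsilon}\to b,\qquad\Gamma_{x,\epsilon}/\kappa_{x,\epsilon}\to\Gamma\text{ weakly},\qquad Z_{x,\epsilon}=O(\kappa_{x,\epsilon}).
\end{equation}
Let $\LL$ be the corresponding L\'evy generator. It depends only on the first passage laws. It remains to show that it generates $X$.

Fix $q>0$ and $f\in C_c^\infty(\RR)$. Put $h:=qf-\LL f\in C_0(\RR)$ and $f(\infty)=h(\infty)=0$. Take $R$ so large that $f$ is supported in $(-R,\infty)$. We claim that
$$\ell_{x,\epsilon}\big(f(x+\cdot)\big)/\kappa_{x,\epsilon}-\LL f(x)\to0\quad\text{uniformly in real }x\ge-R.$$
It is enough to check this along sequences $\epsilon_n\to0$ and $x_n\to x\in[-R,\infty]$. If $x$ is finite, the functions $J(f(x_n+\cdot))$ converge uniformly, and \eqref{eq:limit} applies. If $x=\infty$, they are uniformly bounded and their supports recede to $-\infty$. Then both terms tend to $0$, by \eqref{eq:limit} and because $\Gamma(\{-\infty\})=0$.

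Combine the claim with \eqref{eq:step} and the uniform continuity of $h$. Uniformly in real $x\ge-R$,
\begin{equation}\label{eq:onestep}
\PP_x\Big[e^{-q\tau}f(X_\tau)+\int_0^\tau e^{-qt}h(X_t)\,\dd t\Big]=f(x)+o(1)\,\PP_x[\tau].
\end{equation}

Start from a real $x>-R$ and iterate $\tau$ to obtain times $\tau_j$, for as long as $X_{\tau_j}\in(-R,\infty)$. Let $S$ be the last of these times, or their limit if there are infinitely many. If infinitely many accumulate at a finite $S$, then all but finitely many steps move $X$ by at least $\epsilon$. In that case $X_{S-}=\infty$, and $X_S=\infty$ by quasi left-continuity. So a.s.\ $S=\infty$, or $X_S=\infty$, or $X_S\le-R$. In each case $e^{-q\tau_j}f(X_{\tau_j})$ ends at, or tends to, $0$.

Sum \eqref{eq:onestep} over the steps, using the strong Markov property and $\sum_je^{-q\tau_j}(\tau_{j+1}-\tau_j)\le e^{q\epsilon}/q$. This gives
$$\PP_x\Big[\int_0^Se^{-qt}h(X_t)\,\dd t\Big]=f(x)+o(1).$$
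The integral over $[S,\infty)$ vanishes unless $X_S\le-R$, and then $S\ge T^-_{-R}$. Its mean is therefore at most $\|h\|g_q(x+R)/q$ in absolute value. Letting $\epsilon\dn0$ and then $R\to\infty$, we obtain
$$\PP_x\Big[\int_0^\infty e^{-qt}(qf-\LL f)(X_t)\,\dd t\Big]=f(x),\qquad x\in\RR.$$

The space $C_c^\infty(\RR)$ is a core for the generator of a L\'evy process on $C_0(\RR)$ \cite[Theorem~31.5]{sato}, and killing only subtracts a constant from the generator. So the functions $qf-\LL f$ are dense in $C_0(\RR)$. Hence for every $q>0$ the $q$-resolvent of $X$ is that of the L\'evy process generated by $\LL$, and the two have the same law.
\end{proof}

\subsection{An open problem}
In dimension $d\ge2$ the natural substitutes for half-lines are half-spaces. One may then ask for a Markovian version of the Cram\'er--Wold theorem.

\begin{question}
Is a Hunt process on $\RR^d$ determined by the laws of its first entrance times into closed half-spaces?
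\end{question}

Within the class of L\'evy processes the answer is yes, by projecting onto lines. In general a projection is not Markov, and our proof of Theorem~\ref{thm:position} breaks down, because the value of the running infimum no longer identifies the state from which the process starts afresh.

\begin{thebibliography}{99}

\bibitem{arbib}
M.~A. Arbib.
\newblock Hitting and martingale characterizations of one-dimensional diffusions.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 4:232--247, 1965.

\bibitem{bgm}
R.~M. Blumenthal, R.~K. Getoor, and H.~P. McKean, Jr.
\newblock Markov processes with identical hitting distributions.
\newblock {\em Illinois J. Math.}, 6:402--420, 1962.

\bibitem{chaumont-doney}
L.~Chaumont and R.~Doney.
\newblock On distributions determined by their upward, space-time Wiener--Hopf factor.
\newblock {\em J. Theoret. Probab.}, 33:1011--1033, 2020.

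\bibitem{dynkin}
E.~B. Dynkin.
\newblock {\em Markov Processes}, volume~I.
\newblock Springer, 1965.

\bibitem{fitzsimmons}
P.~J. Fitzsimmons.
\newblock Markov processes with identical hitting probabilities.
\newblock {\em Math. Z.}, 192:547--554, 1986.

\bibitem{garnett}
J.~B. Garnett.
\newblock {\em Bounded Analytic Functions}.
\newblock Springer, revised first edition, 2007.

\bibitem{glover}
J.~Glover.
\newblock Markov processes with identical hitting probabilities.
\newblock {\em Trans. Amer. Math. Soc.}, 275:131--142, 1983.

\bibitem{ito-mckean}
K.~It\^o and H.~P. McKean, Jr.
\newblock {\em Diffusion Processes and their Sample Paths}.
\newblock Springer, 1965.

\bibitem{kadankov}
V.~F. Kadankov and T.~V. Kadankova.
\newblock On the distribution of the time of the first exit from an interval and the value of a jump over the boundary for processes with independent increments and random walks.
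\newblock {\em Ukrainian Math. J.}, 57:1590--1620, 2005.

\bibitem{kemeny-snell}
J.~G. Kemeny and J.~L. Snell.
\newblock {\em Finite Markov Chains}.
\newblock Van Nostrand, 1960.

\bibitem{kwasnicki}
M.~Kwa\'snicki.
\newblock Random walks are determined by their trace on the positive half-line.
\newblock {\em Ann. H. Lebesgue}, 3:1389--1397, 2020.

\bibitem{meyer}
P.-A. Meyer.
\newblock {\em Probability and Potentials}.
\newblock Blaisdell, 1966.

\bibitem{rogozin}
B.~A. Rogozin.
\newblock The distribution of the first hit for stable and asymptotically stable walks on an interval.
\newblock {\em Theory Probab. Appl.}, 17:332--338, 1972.

\bibitem{sato}
K.~Sato.
\newblock {\em L\'evy Processes and Infinitely Divisible Distributions}.
\newblock Cambridge University Press, 1999.

\bibitem{vidmar}
M.~Vidmar.
\newblock Some characterizations for Markov processes at first passage.
\newblock arXiv:2112.11757, 2021.

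\bibitem{vigon}
V.~Vigon.
\newblock {\em Simplifiez vos L\'evy en titillant la factorisation de Wiener--Hopf}.
\newblock PhD thesis, INSA de Rouen, 2002.

\end{thebibliography}
\end{document}
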